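\documentclass[reqno]{amsart}
\usepackage{amssymb,url}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hrig}{H^1_{\mathrm{rig}}}
\newcommand{\SoftOh}{\widetilde{O}}
\newcommand{\Rhat}{\widehat{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{alg}[thm]{Algorithm}

\title{Coleman integration on curves without reduction algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
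Balakrishnan and Tuitman showed how to compute Coleman integrals on a general curve to provable precision, and bounded the running time. We give a short, self-contained proof of their result, with a slightly better bound. We integrate power series along one unramified fibre and solve a linear system. No basis for the cohomology, pole reduction algorithm or auxiliary ramified extension is needed.
\end{abstract}

\maketitle

\section{Introduction}

Coleman's $p$-adic line integral \cite{Col85a,CdS88} dates from the 1980s, and several of its applications, such as the determination of rational points \cite{Col85b}, call for its numerical value. Within a residue disk one integrates a power series. Between two disks, the integral is determined by its compatibility with a lift $\phi$ of Frobenius.

Balakrishnan, Bradshaw and Kedlaya \cite{BBK10} made this effective for hyperelliptic curves by means of Kedlaya's algorithm \cite{Ked01}. Balakrishnan and Tuitman \cite{BT20} treated general curves by means of Tuitman's algorithm \cite{Tui16,Tui17}, and Cai and Keller \cite{CK26} have carried their method over to finite extensions of $\QQ_p$. These works share one plan. One finds a basis for the cohomology, applies $\phi$, and reduces the result back to the basis by lowering pole orders. The exact parts are then evaluated at the endpoints, or at ramified points nearby if they diverge there. For a general curve, most of the work lies in constructing these steps and bounding the precision they lose.

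Here we prove the main result of \cite{BT20} without those steps. Let $X/\QQ$ be a curve with a plane model $Q(x,y)=0$ of degree $d_x$ in $y$ and $d_y$ in $x$. Let $\Phi$ be the Frobenius on its rigid cohomology at $p$, and put $m=\ord_p\det(1-\Phi\mid\Hrig(X))$. The remaining terms are recalled in Section~\ref{sec:coh}. \emph{Precision $N$} means an error of valuation at least $N$.

\begin{thm}\label{thm:main}
Suppose that the model has good reduction at $p$ (Assumption~\ref{as:good}). Let $\omega$ be a $1$-form of the second kind on $X\otimes\QQ_p$ with poles only at very bad points. Let $K/\QQ_p$ be finite and totally ramified, and let $P_1,P_2\in X(K)$ not be poles of $\omega$.
\begin{enumerate}
\item For every $N\ge1$, Algorithm~\ref{alg:main} computes $\int_{P_1}^{P_2}\omega$ to precision $N$.
\item Suppose that $P_1,P_2\in X(\QQ_p)$ are good, that $\omega$ is $p$-adically integral, and that its poles are bounded by $O(d_xd_y)$ times the polar divisor of $x$. If $N\ge m$, the running time is
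\[
\SoftOh\bigl(p\,d_x^4d_y^2N^2+\log(p)\,d_x^4d_y^3N\bigr).
\]
If $N<m$, the same bound holds with $m$ in place of $N$.
\end{enumerate}
The algorithm does not need to know $m$.
\end{thm}

Part (1) is the result of \cite[\S\S3--4]{BT20}. Part (2) contains \cite[Proposition~5.4]{BT20}, which gives precision $N-m$ in time $\SoftOh(pd_x^4d_y^2(N^2+d_xd_yN))$ for the basis forms of that paper, provided that the matrix of $\Phi$ is integral; see Remark~\ref{rem:basis}. The condition $N>m$ is implicit there, since otherwise $\det(1-\Phi)$ vanishes to the working precision.

The idea is as follows. If $\omega=(1-\phi^*)\alpha+dG$, then the integral of $\omega$ can be read off from $G$ and local integrals of $\alpha$. To find $\alpha$ and $G$, we write $\alpha$ as an unknown combination of monomial forms, expand $\omega-(1-\phi^*)\alpha$ along an unramified fibre of $x$, and integrate term by term. Modulo a power of $p$, the result should be a polynomial divided by a known denominator. It suffices to require that a short run of coefficients vanish, and this is a linear condition on $\alpha$.

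Section~\ref{sec:coh} proves the facts about cohomology that we use. Section~\ref{sec:int} gives the algorithm, and Section~\ref{sec:prec} proves that it is correct. In Section~\ref{sec:comp} we bound its running time and discuss its relation to earlier work. Section~\ref{sec:ex} writes it out for hyperelliptic curves.

\section{$p$-adic cohomology}\label{sec:coh}

Let $Q\in\ZZ[x,y]$ be absolutely irreducible, monic of degree $d_x$ in $y$, and of degree $d_y\ge1$ in $x$. Let $X$ be the smooth projective model of $Q=0$ and $g$ its genus. Put $\delta=d_xd_y$, so that $g<\delta$. We write $Q_x,Q_y$ for the partial derivatives of $Q$, and $\Delta\in\ZZ[x]$ for its discriminant in $y$. The Sylvester matrix shows that $\deg\Delta<2\delta$, and that on $X$ the quotient $\Delta/Q_y$ is an integer polynomial of degree less than $2\delta$ in $x$ and less than $d_x$ in $y$. Let
\[
R=\ZZ_p[x,1/\Delta,y]/(Q),
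\]
with $p$-adic completion $\Rhat$. The \emph{$p$-adically integral} forms are those in $R\,dx$.

\begin{assump}\label{as:good}
There are a smooth projective model $\cX$ of $X$ over $\ZZ_p$ and a divisor $D\subset\cX$, \'etale over $\ZZ_p$, whose complement is $U=\Spec R$.
\end{assump}

This is the geometric form of the good reduction hypothesis in \cite{BT20}; compare \cite[\S2]{Tui17}. There one is given integral bases $b^0$ over $\ZZ_p[x]$ and $b^\infty$ over $\ZZ_p[1/x]$, and $\cX$ is glued from the charts with coordinates $(x,b^0)$ and $(1/x,b^\infty)$. The conditions on the bases make the charts smooth, and those on discriminants make $D$ \'etale. As in \cite{BT20}, points are specified in these charts. Note that $\Delta\not\equiv0\pmod p$.

The points of $D$ are called \emph{very bad}. A residue disk, or a point in it, is \emph{bad} if the disk meets $D$, and \emph{good} otherwise.

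\begin{defn}
The \emph{weight} of $x^iy^j$ is $i+d_yj$. Let $B_s\subset R$ be the $\ZZ_p$-span of the monomials of weight at most $s$, and set
\[
L_n=\Delta^{-n}B_{3\delta n},\qquad
R_c=\Bigl\{\sum_{k\ge0}p^kf_k : f_k\in L_{c(k+1)}\Bigr\},\qquad
R^\dag=\bigcup_cR_c .
\]
\end{defn}

Thus $R^\dag$ is the usual ring of overconvergent functions. No monomial of $Q$ has larger weight than $y^{d_x}$, so the monomials of weight at most $s$ with $j<d_x$ form a basis of $B_s$. From the degree bounds above and $dy/dx=-Q_x/Q_y$ we get
\begin{equation}\label{eq:L}
L_nL_{n'}\subset L_{n+n'},\qquad B_{\delta n}\subset L_n,\qquad 1/Q_y\in L_1,\qquad \tfrac{d}{dx}L_n\subset L_{n+2}.
\end{equation}

\begin{defn}
Let $\Lambda$ be the $\ZZ_p$-span of the \emph{monomial forms}
\[
\frac{x^iy^j}{Q_y}\,dx,\qquad \frac{x^iy^j}{Q_y}\,\frac{dQ_y}{Q_y}\qquad(0\le i\le5d_y,\ \ 0\le j<d_x).
\]
There are at most $12\delta$ of them, and each equals $h\,dx/Q_y^3$ for some $h\in B_{7\delta}$.
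\end{defn}

\begin{prop}\label{prop:frob}
There is a lift $\phi\colon R^\dag\to R^\dag$ of the $p$-th power map with $\phi(x)=x^p$. Both $\Lambda$ and $\phi^*\Lambda$ lie in $R_{11p}\,dx$.
\end{prop}

\begin{proof}
Consider the compact subring $S=\sum_{k\ge0}p^kL_{4pk}$ of $\Rhat$ and its compact ideal $\mathfrak a=\sum_{k\ge1}p^kL_{4pk-2p}$, where infinite sums are allowed. Write $Q(x^p,y^p+z)=\sum a_iz^i$. Then $a_i\in B_{p\delta}$, and $a_0$ and $a_1-Q_y^p$ lie in $pB_{p\delta}$. After division by $Q_y^p$, the equation $\sum a_iz^i=0$ becomes
\[
z=\sum e_iz^i,\qquad e_i\in L_{2p},\quad e_0,e_1\in pL_{2p}.
\]
The right side maps $\mathfrak a$ into itself and is a $p$-adic contraction, so there is a solution $z\in\mathfrak a$. Setting $\phi(y)=y^p+z$ defines $\phi$, and $\phi(B_s)\subset B_{ps}S$. Moreover
\[
\phi(Q_y)/Q_y^p-1\in pL_{2p}+L_{2p}\mathfrak a\subset\sum_{k\ge1}p^kL_{4pk},
\]
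so $1/\phi(Q_y)\in L_pS$ by the geometric series. For $h\in B_{7\delta}$ it follows that $px^{p-1}\phi(h/Q_y^3)\in L_{11p}S\subset R_{11p}$. Also $h/Q_y^3\in L_{10}\subset R_{11p}$.
\end{proof}

We pass from pole orders to degrees by Euler's formula for the dual basis. If $Q(x,Y)/(Y-y)=\sum_jq_jY^j$, it states that
\begin{equation}\label{eq:euler}
\Tr(y^iq_j/Q_y)=\begin{cases}1&i=j,\\0&i\ne j,\end{cases}\qquad 0\le i,j<d_x,
\end{equation}
where $\Tr$ is the trace along the map $x$.

\begin{prop}\label{prop:euler}
Let $\xi\in R\,dx$ be regular where $x\ne\infty$, and suppose that $x^{-s}\xi$ has at most simple poles above $\infty$. Then $\xi$ is a $\ZZ_p$-linear combination of the $x^iy^j\,dx/Q_y$ with $0\le i<s+d_y$ and $0\le j<d_x$.
\end{prop}

\begin{proof}
By \eqref{eq:euler}, $\xi=\sum_jh_jy^j\,dx/Q_y$, where $h_j\,dx=\Tr(q_j\xi)$. The trace preserves regular forms, so $h_j\in\QQ_p[x]\cap\ZZ_p[x,1/\Delta]=\ZZ_p[x]$. At a point above $\infty$, the coefficients of $x^{-d_y}Q(x,Y)$ are regular. Since $Y-y$ is monic, so are the $x^{-d_y}q_j$, by Gauss's lemma. The trace also preserves forms with at most simple poles. Hence $x^{-s-d_y}h_j\,dx$ has at most a simple pole at $\infty$, that is, $\deg h_j<s+d_y$.
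\end{proof}

For a divisor $E$ supported on $D$, let $H^0(E)$ be the set of elements of $R$ with poles bounded by $E$. If $\deg E>2g-2$, then $H^1(\cX,\cO(E))=0$ by Riemann--Roch on the special fibre. This has two consequences for such $E$.
\begin{itemize}
\item[(RR1)] For $E'\ge E$ supported on $D$, every section of $\cO(E')/\cO(E)$ comes from $H^0(E')$.
\item[(RR2)] An element of $\Rhat$ whose poles modulo $p^k$ are bounded by $E$ lies in $H^0(E)+p^k\Rhat$. If this holds for all $k$, the element lies in $H^0(E)$.
\end{itemize}
Let $(x)_\infty$ be the polar divisor of $x$, and put $Z=\divisor(\Delta)+3\delta(x)_\infty$. Then $Z\ge D$, $Z\ge(x)_\infty$ and $\deg Z=3\delta d_x\le 3\delta^2$. We have
\begin{equation}\label{eq:Z}
L_n\subset H^0(nZ)\subset L_{n+2}.
\end{equation}
The first inclusion holds because $y/x^{d_y}$ is integral over $\ZZ_p[1/x]$. For the second, let $f\in H^0(nZ)$. Proposition~\ref{prop:euler}, applied to $\Delta^nf\,dx$ with $s=3\delta n+1$, gives $Q_y\Delta^nf\in B_{3\delta n+\delta}$. So $Q_yf\in L_{n+1}$ and $f\in L_{n+2}$.

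We next describe Frobenius locally. Let $P$ be a component of $D$ or a $\ZZ_p$-point of $U$. Its coordinate ring $\cO_P$ is unramified over $\ZZ_p$, with Frobenius $\sigma$. Let $t$ be a local equation for $P$ on $\cX$. Elements of $R^\dag$ expand as Laurent series in $t$ over $\cO_P$, convergent on some annulus $\rho<|t|<1$. Since $t$ is an \'etale coordinate, $\phi$ acts on expansions by $a(t)\mapsto a^\sigma(\phi(t))$, where $\phi(t)$ is such a series and $\phi(t)\equiv t^p\pmod p$. For $\alpha\in R^\dag dx$ with expansion $a(t)\,dt$, put
\begin{equation}\label{eq:T}
T(\alpha)=\int_{t^p}^{\phi(t)}a^\sigma(z)\,dz=\sum_{j\ge1}\frac{(a^\sigma)^{(j-1)}(t^p)}{(j-1)!}\cdot\frac{(\phi(t)-t^p)^j}{j}.
\end{equation}
The $j$-th term is $p^j/j$ times a series over $\cO_P$. So $T(\alpha)$ has coefficients in $\cO_P$, and
\begin{equation}\label{eq:local}
\phi^*\alpha=a^\sigma(t^p)\,d(t^p)+dT(\alpha).
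\end{equation}

Recall that $\Hrig(U)=(R^\dag dx/dR^\dag)\otimes\QQ_p$, with $\Phi$ induced by $\phi^*$, and that $\Hrig(X)$ is the subspace on which all residues along $D$ vanish \cite{Mon68}. On this subspace $\det(1-\Phi)$ is the number of $\FF_p$-points of the Jacobian, so $m$ is finite. We write $[\alpha]$ for the class of $\alpha$, and call $\alpha$ \emph{exact} if $[\alpha]=0$.

\begin{defn}
Let $D'$ be the part of $D$ on which $x=\infty$ or $Q_y=0$. A form in $R^\dag dx$ is \emph{admissible} if its residues outside $D'$ vanish. It is \emph{logarithmic} if, in addition, its expansion $\sum a_it^i\,dt/t$ at each component $P$ of $D$ satisfies $a_i/i\in\cO_P$ for all $i<0$. Let $H\subset\Hrig(U)$ be the module of classes of logarithmic forms.
\end{defn}

Integral forms of the second kind and elements of $\Lambda$ are admissible. By \eqref{eq:local}, $\phi^*$ acts on residues as $p\sigma$, and it preserves both admissible and logarithmic forms.

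\begin{prop}\label{prop:lattice}\mbox{}
\begin{enumerate}
\item If $p^\lambda\ge2\delta$, then $p^\lambda H\subset[\Lambda]$.
\item The group $H/(1-\Phi)H$ has order $p^m$.
\item An exact logarithmic form equals $dG$ for some $G\in R^\dag$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\alpha$ be logarithmic and put $E=4d_y(x)_\infty$, of degree $4\delta$. At each component $P$ of $D$, the series $\sum_{i<0}a_it^i/i$ is integral and overconvergent. It therefore equals $\sum_kp^k\pi_{k,P}$, with $\pi_{k,P}\in\cO_P[1/t]$ of degree $O(k+1)$. By (RR1) and \eqref{eq:Z}, there are $f_k\in L_{O(k+1)}$ such that at each $P$ the pole of $f_k-\pi_{k,P}$ is bounded by $E$. Then $f=\sum p^kf_k$ lies in $R^\dag$, and $\eta=\alpha-df$ has poles bounded by $E+D'$. By (RR2) for $\eta/dx$, we have $\eta\in R\,dx$.

Let $D_0$ be the part of $D'$ where $x\neq\infty$. As $Q_y$ has norm $\pm\Delta$, it has fewer than $2\delta$ zeros there, counted with multiplicity. Hence $\deg(E-D_0)>2g-2$, and the residues of $dQ_y/Q_y$ along $D_0$ divide $p^\lambda$ in $\ZZ_p$. By (RR1) we can choose $h\in H^0(E)$ so that
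\[
\xi=p^\lambda\eta-h\,dQ_y/Q_y
\]
has no poles on $D_0$. Apply Proposition~\ref{prop:euler} to $\xi$ with $s=4d_y$, and to $h\,dx$ with $s=4d_y+1$. This gives $p^\lambda\eta\in\Lambda$.

(2) By (1), $H$ is a free $\ZZ_p$-module of finite rank. Every admissible form has a nonzero multiple that is logarithmic, so $H\otimes\QQ_p$ contains $\Hrig(X)$. The quotient embeds in the space of residues, where $\Phi$ acts as $p\sigma$. Thus $\det(1-\Phi)$ is a unit on the quotient, and has valuation $m$ on $H$.

(3) Write the form as $dG$ with $p^jG\in R^\dag$. The polar parts of $G$ are integral. If $j>0$, the reduction of $p^jG$ modulo $p$ therefore has no poles, and is constant. Subtracting a constant from $G$ lowers $j$, and we repeat.
\end{proof}

\section{Coleman integrals}\label{sec:int}

We use the following defining properties of the integral, for a fixed branch of the logarithm.

\begin{thm}[Coleman, Coleman--de Shalit \cite{Col85a,CdS88}]\label{thm:coleman}
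Each $\beta\in R^\dag dx\otimes\QQ_p$ has a distinguished primitive $F_\beta$, defined up to one additive constant. On each good disk it is a power series. On a boundary annulus of each bad disk it is a Laurent series plus a multiple of $\log t$. Up to constants, $F_\beta$ is linear in $\beta$, and
\[
F_{dG}=G,\qquad F_{\phi^*\beta}=F_\beta\circ\phi .
\]
If $\beta$ is algebraic and of the second kind, these series converge on the whole disks away from the poles of $\beta$, and $\int_{P_1}^{P_2}\beta=F_\beta(P_2)-F_\beta(P_1)$.
\end{thm}

Let $\omega,P_1,P_2$ be as in Theorem~\ref{thm:main}. After multiplying $\omega$ by a power of $p$ and raising $N$ accordingly, we may assume that $\omega\in R\,dx$.

The disk of $P_\nu$ is defined over $\FF_p$. Choose in it a \emph{centre} $C_\nu\in\cX(\ZZ_p)$, with local equation $t_\nu$. We take the very bad point if the disk is bad, and $P_\nu$ itself if it is good and $\QQ_p$-rational. Let $\ct(F)$ be the constant term of $F$ at $C_2$ minus its constant term at $C_1$, ignoring the logarithmic terms, and put $I(\beta)=\ct(F_\beta)$. If $\omega=\sum_ia_{\nu,i}t_\nu^i\,dt_\nu/t_\nu$, then
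\begin{equation}\label{eq:ends}
\int_{P_1}^{P_2}\omega=I(\omega)+\sum_{i\ne0}\frac{a_{2,i}}{i}\,t_2(P_2)^i-\sum_{i\ne0}\frac{a_{1,i}}{i}\,t_1(P_1)^i .
\end{equation}
So it remains to compute $I(\omega)$. The next proposition treats good and bad disks alike.

\begin{prop}\label{prop:ct}
For $\alpha\in R^\dag dx$ and $G\in R^\dag\otimes\QQ_p$ we have
\begin{equation}\label{eq:ct}
I\bigl((1-\phi^*)\alpha+dG\bigr)=\ct\bigl(G-T(\alpha)\bigr).
\end{equation}
If $p^\mu$ kills $H/(1-\Phi)H$, then $p^\mu I(\beta)\in\ZZ_p$ for every logarithmic form $\beta$.
\end{prop}

\begin{proof}
On a thin enough boundary annulus of either disk, $|\phi(t)-t^p|<|t|^p$. Taylor's formula gives $F_\alpha(\phi(t))=F_\alpha(t^p)+T(\alpha)$ there. Since $F_\alpha(t^p)$ and $F_\alpha(t)$ have the same constant term, \eqref{eq:ct} follows from Theorem~\ref{thm:coleman}.

For the second claim, write $p^\mu\beta=(1-\phi^*)\alpha+dG$ with $\alpha$ logarithmic. By Proposition~\ref{prop:lattice}(3) we can take $G\in R^\dag$. Then both $G$ and $T(\alpha)$ have integral coefficients.
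\end{proof}

We now fix the parameters. Take $c\ge11p$ minimal with $\omega\in L_c\,dx$. Put
\begin{equation}\label{eq:par}
\kappa=N+3\lambda,\qquad M=3\kappa,\qquad n=cM+3,\qquad \ell=3\delta n+7\delta,
\end{equation}
where $\lambda$ is the least positive integer for which $p^\lambda\ge6c\delta^2(M+1)$. Then $\lambda=O(\log(c\delta N))$ and $p^\lambda\ge\ell\ge2\delta$.

\begin{prop}\label{prop:loss}
Let $\beta=\sum_{k\ge k_0}p^kf_k\,dx$, with $f_k\in L_{c(k+1)}$ and $0\le k_0\le M$. Then its expansions $\sum a_it^i\,dt/t$ along $D$ satisfy $\ord_p(a_i/i)\ge k_0-\lambda$ for $i<0$. In particular, if $\beta$ is admissible, then $p^{\lambda-k_0}\beta$ is logarithmic.
\end{prop}

\begin{proof}
By \eqref{eq:Z}, the pole of $f_k\,dx/(dt/t)$ is bounded by $(c(k+1)+1)Z$. So the $k$-th term contributes to $a_i$ only if $-i\le6c\delta^2(k+1)$. This bound is at most $p^{\lambda+k-k_0}$, because $k+1\le(k_0+1)p^{k-k_0}$.
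\end{proof}

Choose $x_0$ in an unramified extension $\ZZ_q$ of $\ZZ_p$ such that $\Delta(x_0)$ is a unit. This is possible once $q\ge2\delta$. If $C_1$ is good, we take $q=p$ and $x_0=x(C_1)$. Put $u=x-x_0$ and $A=\ZZ_q[Y]/(Q(x_0,Y))$. By Hensel's lemma, $Q(x_0+u,\cdot)$ has a unique root $y\in A[[u]]$ with constant term $Y$. This gives a homomorphism $\Rhat\to A[[u]]$ that takes $d/dx$ to $d/du$. The elements $1,y,\dots,y^{d_x-1}$ form a basis of $A[[u]]$ over $\ZZ_q[[u]]$.

\begin{defn}\label{def:window}
For $\beta\in R^\dag dx$ and $a\in A$, let $G\in A[1/p][[u]]$ be the termwise primitive of $\beta$ with constant term $a$. Write
\[
G=\Delta^{-n}\sum_{i\ge0}\ \sum_{0\le j<d_x}g_{ij}u^iy^j,\qquad g_{ij}\in\QQ_q .
\]
The \emph{window} consists of the $7\delta d_x$ coefficients $g_{ij}$ with $3\delta n<i+d_yj\le\ell$. The pair $(\beta,a)$ \emph{passes} if they all lie in $p^M\ZZ_q$. The \emph{truncation} $G_0\in L_n\otimes\QQ_q$ is the part of $G$ with $i+d_yj\le3\delta n$. If $q\ne p$, we replace $G_0$ by its image in $L_n\otimes\QQ_p$ under a fixed $\ZZ_p$-linear retraction $\ZZ_q\to\ZZ_p$.
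\end{defn}

The window depends linearly on $(\beta,a)$. The following proposition shows that it detects exactness, and takes the place of a reduction algorithm.

\begin{prop}\label{prop:test}
Let $\beta\in R_c\,dx$ be admissible.
\begin{enumerate}
\item If $\beta$ is exact, then $(p^\lambda\beta,a)$ passes for some $a\in A$.
\item If $(\beta,a)$ passes, then $\beta-dG_0$ is $p^{M-\lambda}$ times a logarithmic form.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\beta=(f+\sum_{k\ge M}p^kf_k)\,dx$, with $f\in L_{cM}$ and $f_k\in L_{c(k+1)}$.

(1) By Propositions~\ref{prop:loss} and \ref{prop:lattice}(3), $p^\lambda\beta=dG$ with $G\in R^\dag$. By Proposition~\ref{prop:loss} with $k_0=M$, only $f$ contributes to the polar parts of $G$ modulo $p^M$. These are therefore bounded by $(cM+1)Z$. Now (RR2) and \eqref{eq:Z} give $G\in L_n+p^M\Rhat$. Take for $a$ the value of $G$ at $u=0$.

(2) Before applying the retraction, write $G=G_0+G_1+G_2$, where $G_1$ is the part in the window and $G_2$ the part beyond it. Then $G_1\in p^MA[[u]]$, and $G_2$ is divisible by $u^{3\delta(n+2)+2}$. Differentiating, we find
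\[
\Delta^{n+2}(f-G_0')\equiv\Delta^{n+2}G_2'\pmod{p^MA[[u]]}.
\]
Expand both sides in the $u^iy^j$. By \eqref{eq:L}, the left side involves only $i\le3\delta(n+2)$. The right side involves only $i>3\delta(n+2)$. Hence $f-G_0'\in p^ML_{n+2}\otimes\ZZ_q$. After the retraction,
\[
f-G_0'\in p^ML_{n+2}\subset p^ML_{c(M+1)} .
\]
So Proposition~\ref{prop:loss} applies to $\beta-dG_0$ with $k_0=M$.
\end{proof}

\begin{alg}[Computing $\int_{P_1}^{P_2}\omega$]\label{alg:main}\mbox{}
\begin{enumerate}
\item \textbf{Expand.} Set the parameters \eqref{eq:par}. Compute $y$ and $\phi(y)$ in $A[[u]]$ by Newton iteration; the latter is the root of $Q(x^p,\cdot)$ congruent to $y^p$ modulo $p$. Expand $\omega$, the monomial forms and their images under $\phi^*$.
\item \textbf{Solve.} For $\theta=\omega$, and for each monomial form $\theta$, find $\alpha_\theta\in\Lambda$ and $a_\theta\in A$ such that
\[
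\bigl(p^\kappa\theta-(1-\phi^*)\alpha_\theta,\ a_\theta\bigr)
\]
passes. This is one system of linear congruences with several right hand sides. If any of them has no solution, double $N$ and start again.
\item \textbf{Evaluate.} Let $G_0$ be the truncation obtained for $\theta=\omega$. Return \eqref{eq:ends} with $p^{-\kappa}\ct(G_0-T(\alpha_\omega))$ in place of $I(\omega)$.
\end{enumerate}
\end{alg}

The solutions for $\theta\ne\omega$ are not used in the output. Their existence certifies its precision.

\section{Precision bounds}\label{sec:prec}

\begin{prop}\label{prop:correct}
If $N\ge m$, then Step (2) succeeds. Whenever it succeeds, $p^{-\kappa}\ct(G_0-T(\alpha_\omega))$ equals $I(\omega)$ to precision $N$.
\end{prop}

\begin{proof}
All the forms tested are admissible, and lie in $R_c\,dx$ by Proposition~\ref{prop:frob}. By Proposition~\ref{prop:loss}, $p^\lambda[\theta]\in H$ for each $\theta$. If $N\ge m$, Proposition~\ref{prop:lattice} gives
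\[
p^{N+2\lambda}[\theta]\in(1-\Phi)p^\lambda H\subset(1-\Phi)[\Lambda].
\]
So $p^{N+2\lambda}\theta-(1-\phi^*)\alpha$ is exact for some $\alpha\in\Lambda$. By Proposition~\ref{prop:test}(1), we can take $\alpha_\theta=p^\lambda\alpha$.

Now suppose only that Step (2) succeeds. By Proposition~\ref{prop:test}(2), for each $\theta$ we have
\begin{equation}\label{eq:approx}
p^\kappa\theta=(1-\phi^*)\alpha_\theta+dG_{0,\theta}+p^{M-\lambda}\varepsilon_\theta
\end{equation}
with $\varepsilon_\theta$ logarithmic. Since $p^\lambda H\subset[\Lambda]$ and $p^\lambda[\Lambda]\subset H$, it follows that
\[
p^{\kappa+2\lambda}H\subset p^{\kappa+\lambda}[\Lambda]\subset(1-\Phi)H+p^MH .
\]
As $M>\kappa+2\lambda$, Nakayama's lemma shows that $p^{\kappa+2\lambda}$ kills $H/(1-\Phi)H$. Apply $I$ to \eqref{eq:approx} with $\theta=\omega$. By Proposition~\ref{prop:ct}, the error is $p^{M-\lambda-\kappa}I(\varepsilon_\omega)$, and its valuation is at least $M-2\kappa-3\lambda=N$.
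\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:correct}, it remains to check that each step is a finite computation.

In Steps (1) and (2) we expand modulo $(p^{M+\lambda},u^{\ell+1})$. Termwise integration divides by integers at most $\ell\le p^\lambda$, and all other divisions are by units. So the $g_{ij}$ that we need have valuation at least $-\lambda$ and are known to precision $M$. After multiplication by $p^\lambda$, Step (2) is a linear system over $\ZZ/p^{M+\lambda}$, and any lift of a solution will do.

For Step (3), one of the chart coordinates, say $z$, is \'etale on the disk in question, and Hensel's lemma expands the others as integral power series. On a good disk we take $z=x$. On a bad disk, $\Delta$ or $1/x$ is a unit times a power of $z-z(C_\nu)$, so Weierstrass preparation locates the centre to any precision. Put $t=z-z(C_\nu)$. Newton iteration in $(\ZZ/p^{M+\lambda})((t))$ gives $\phi(y)$, and hence $\phi(t)$. Only the terms $j\le2M$ of \eqref{eq:T} matter modulo $p^M$. Thus finitely many operations on Laurent series give $\ct(G_0-T(\alpha_\omega))$ to precision $M\ge N+\kappa$, and each coefficient needed depends on only finitely many coefficients of the inputs.

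Finally, if $v=\ord_pt_\nu(P_\nu)>0$, the term of index $i>0$ in \eqref{eq:ends} has valuation at least $iv-\log_pi$. We omit the terms for which this is at least $N$, and compute the finitely many others to precision $N$.
\end{proof}

\begin{rem}
The endpoints need not be known exactly. Suppose that $\omega\in R\,dx$ has a pole of order $k$ at $C_\nu$, and that $t_\nu(P_\nu)$ has valuation $v$ and is known to precision $N'\ge v+1$. The $j$-th Taylor term of the resulting error has valuation at least $jN'-(k+j-1)v-\log_pj\ge N'-kv$. If $\omega$ is regular on the disk and $N'\ge1$, the bound is $jN'-\log_pj\ge N'$, so nothing is lost.
\end{rem}

\section{Complexity analysis and comparison with other algorithms}\label{sec:comp}

\subsection{Complexity analysis}
We count bit operations, with fast multiplication of integers and polynomials. The symbol $\SoftOh$ suppresses logarithmic factors.

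\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The hypothesis gives $\omega/dx\in H^0(sZ)$ with $s=O(1)$, since $Z$ bounds the zeros of $dx$. By \eqref{eq:Z}, $c=O(p)$. Hence $M=O(N+\log(p\delta))$ and $\ell=O(p\delta M)$. Also $q=p$ and $C_\nu=P_\nu$. One operation in
\[
\mathcal A=A[u]/(p^{M+\lambda},u^{\ell+1})
\]
takes time $\SoftOh(d_x\ell M\log p)=\SoftOh(p\,d_x\delta N^2)$.

Step (1) takes $O(\delta)$ operations in $\mathcal A$, up to logarithmic factors. Indeed, $Q$ has $O(\delta)$ terms, and after the first form in each family, each monomial form and each pullback costs one more multiplication. To expand $\omega$, we substitute $x=x_0+u$ in $O(d_x)$ polynomials of degree at most $\ell$, each in quasilinear time, and apply Horner's rule in $y$.

In Step (2) we need the windows of $O(\delta)$ series, including those of a basis of $A$. By \eqref{eq:euler},
\[
\sum_ig_{ij}u^i=\Tr_{A/\ZZ_p}(\Delta^nG\,q_j/Q_y),
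\]
with the trace taken coefficientwise. So each window costs $O(d_x)$ operations in $\mathcal A$, and all of them take time $\SoftOh(p\,d_x^2\delta^2N^2)$. The linear system has $7\delta d_x$ equations, $O(\delta)$ unknowns and $O(\delta)$ right hand sides. Gaussian elimination with pivots of least valuation diagonalizes it in $O(d_x\delta^3)$ operations in $\ZZ/p^{M+\lambda}$. This takes time $\SoftOh(\log(p)\,d_x\delta^3M)$.

In Step (3) the sums in \eqref{eq:ends} vanish, and constant terms are values at $P_\nu$. The function $G_0$ has $O(d_x\ell)$ terms. The value of $T(\alpha_\omega)$ is the integral of $\alpha_\omega$ from $P_\nu$ to $\phi(P_\nu)$, for which $2M\le\ell$ terms of its expansion suffice. Both cost no more than the earlier steps.

Adding these costs gives the stated bound for one pass. By Proposition~\ref{prop:correct}, there is only one pass if $N\ge m$. Otherwise the doubling stops before $N$ reaches $2m$.
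\end{proof}

\begin{rem}\label{rem:basis}
The basis forms of \cite[Definition~2.16]{BT20} satisfy the hypothesis of Theorem~\ref{thm:main}(2). They are integral. Where $x\ne\infty$ they have at most simple poles and no residues, so they are regular. At a point above $\infty$ of ramification index $e$, they have order at least $-1+(\ord_0(W)+1)e$, where $W$ is the change of basis from $b^0$ to $b^\infty$. The complexity analysis in that paper is carried out under \cite[Assumption~5.1]{BT20}, which gives $-\ord_0(W)=O(\delta)$.
\end{rem}

\subsection{Comparison with other algorithms}
The proof in \cite{BT20} takes three things from \cite{Tui16,Tui17}: pole bounds for Frobenius, which rest on the convergence bounds for connections in \cite{KT12}; a construction of a basis for the cohomology; and three reduction procedures with bounds on their denominators. It then estimates precision separately at good, finite bad and infinite points, using extensions of ramification index greater than $p$ at finite bad points. The proof above uses none of these. Its pole bound comes from a contraction, and its treatment of endpoints is the identity \eqref{eq:ct}. Pole orders are lowered only in the existence proof of Proposition~\ref{prop:lattice}, where Riemann--Roch suffices because nothing has to be computed.

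The closest earlier method without a reduction algorithm is that of Besser, Escriva and de Jeu \cite{BEdJ13}. They obtain the matrix of Frobenius from cup products, starting from a given basis and expanding at every point removed from the curve. For good endpoints, Algorithm~\ref{alg:main} expands at no bad point and does not use the integral bases.

Several ingredients are borrowed. Recognizing a polynomial solution of a differential equation from a run of vanishing series coefficients is a known technique in computer algebra \cite{ABP95,BCS05}; Proposition~\ref{prop:test} is a version modulo $p^M$ for overconvergent forms. Hensel lifting with linear degree bounds appears in \cite{CDV06,BEdJ13}, and the logarithmic loss in Proposition~\ref{prop:loss} goes back to \cite{Ked01}. The module $H$ is a concrete form of the log-crystalline lattice, used for point counting by Edixhoven, van den Bogaart and Tuitman; see \cite{Tui17} and the account in \cite{Boo26}. Formula \eqref{eq:local} is the standard comparison of two Frobenius lifts. Taking constant terms amounts to using Deligne's tangential base points, as in \cite{BF06}.

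We have not implemented the algorithm or optimized the constants in \eqref{eq:par}, and we make no claim about its speed in practice.

\section{An example}\label{sec:ex}

Let $p$ be odd and $Q=y^2-f(x)$, with $f$ monic of odd degree and squarefree modulo $p$, so that $\Delta=4f$. Let $\omega=x^i\,dx/y$. Take good points $P_1,P_2\in X(\QQ_p)$ with $x(P_1)=0$ and $x(P_2)^p=x(P_2)$. Both are fixed by $\phi$, so $\ct(T(\alpha))=0$ for every $\alpha$.

By symmetry we may take $\alpha=\alpha_\omega$ and $a_\omega$ to be odd under $y\mapsto-y$, and work on the sheet through $P_1$. There $y$, $F_\omega$ and $F_\alpha$ are power series in $x$, and we normalize the last two to vanish at $0$. For $\theta=\omega$, Step (2) asks for $\alpha$ and $a\in\ZZ_p$ such that, in the series
\[
\frac{\Delta^n}{y}\Bigl(a+p^\kappa F_\omega(x)-F_\alpha(x)+F_\alpha(x^p)\Bigr),
\]
the $7\delta$ coefficients after degree $3\delta n-d_y$ vanish modulo $p^M$. Let $h(x)$ be the polynomial formed by the terms before this gap. If $N\ge m$, such a pair $(\alpha,a)$ exists, and every such pair gives
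\[
\int_{P_1}^{P_2}\omega\equiv p^{-\kappa}\left(\frac{yh}{\Delta^n}(P_2)-\frac{yh}{\Delta^n}(P_1)\right)\pmod{p^N}.
\]

\end{document}
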